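# A Short Competitive Analysis of the Fractional Online Multiple Knapsack Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun, Zeynali, Li, Hajiesmaili, Wierman and Tsang gave threshold algorithms for the fractional online multiple knapsack problem with rate limits whose competitive ratios are within an additive one of optimal. They analyze aggregate and separable value functions separately, by an instance-dependent primal-dual method. We prove both results, with the same thresholds and ratios, by one elementary argument of about a page. It rests on a single inequality for each item, in which a knapsack that is still on the flat segment of its threshold is priced at zero. The proof uses no dual programs, no KKT multipliers and no instance-dependent constraints. It also shows that the guarantee for separable values holds for all concave values with the same marginal bounds, differentiable or not.

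## 1 Introduction

Online knapsack and one-way trading both ask how to spend a limited capacity before future offers are known. Motivated by electric vehicle charging, Sun et al. [1] combined them in the fractional online multiple knapsack problem (FOMKP). There, each item may be split among several knapsacks, subject to its size and to a rate limit for each knapsack.

Their main result is that a threshold algorithm has competitive ratio at most $2+\ln\theta$, where $\theta$ is the ratio of the largest marginal value to the smallest. The precise ratios are given in [1, Theorems 3.7 and 3.8]. No online algorithm can beat $1+\ln\theta$.

The analysis in [1] is carried out once for aggregate values and once for separable values. Each time, it derives a dual program and relates its conjugate functions to the algorithm through KKT conditions. It then sorts instances into three families. For the hardest family, it adds to the offline program a constraint built from the online run, and dualizes again. This raises a natural question: *is the instance-dependent machinery needed?*

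**Contributions of This Paper.** We show that it is not.

- We prove both theorems together from two short lemmas about a single item and one summation. The whole proof is Section 4.1 and Section 5, and it invokes no result from [1].
- We weaken the hypotheses. Neither differentiability nor separability is needed for the second theorem.
- We include short proofs of the accompanying one-knapsack theorem and lower bound, and show that the two ratios cannot be improved for these thresholds.

**Related Work.** Our contribution is the analysis. The algorithms and the ratios are due to others.

*Knapsack and One-Way Trading.* One-way trading was introduced by El-Yaniv et al. [2]. The threshold with a flat segment followed by an exponential one, and the ratio $1+\ln\theta$, go back to Zhou et al. [3]. The closest work is [1]. We take from it the observation that an item does not pay more than the minimum price when an equally valuable cheaper option is available. In [1], that observation motivates a global constraint on the offline solution. We use it on one item at a time, to lower prices.

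*Multiple Inventories.* Ma and Simchi-Levi [4] obtain a better ratio for linear values with a different threshold. Lin et al. [5] carry that result over to separable concave values, following the primal-dual presentation of [1]. They also give a divide-and-conquer algorithm within an additive one of optimal. These results concern other algorithms and do not imply the theorems of [1]. Appendix A.3 derives the guarantee for the threshold of [4] from our first lemma.

*Primal-Dual and Posted-Price Analyses.* Dividing value into payments and surplus is standard [6, 7], as is the use of first-order optimality in online concave allocation [8, 9]. Our first lemma is of this standard kind, and the new step is the second lemma. The tutorial [10] surveys KKT-based and LP-free analyses.

## 2 The Fractional Online Multiple Knapsack Problem

There are $M$ knapsacks with capacities $C_m>0$. Items $n=1,\dots,N$ arrive in order. Item $n$ reveals a size $D_n$, rate limits $Y_{nm}\ge0$, and a value function $g_n$ on

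$$\mathcal Y_n=\{y\in\mathbb R^M:\ 0\le y_m\le Y_{nm}\text{ for all }m,\ \ |y|\le D_n\},\qquad |y|:=\sum\nolimits_m y_m .$$

An online algorithm irrevocably chooses $y_n\in\mathcal Y_n$, subject to $\sum_n y_{nm}\le C_m$, and earns $\mathsf{ALG}=\sum_n g_n(y_n)$. Let $\mathsf{OPT}=\sum_n g_n(z_n)$, where $(z_n)$ is an optimal offline solution under the same constraints. The algorithm is $\alpha$-competitive if $\mathsf{OPT}\le\alpha\,\mathsf{ALG}$ on every instance.

Constants $0<L\le U$ are known in advance, and $\theta:=U/L$. Throughout, we assume the following.

**Assumption 2.1.** Each $g_n$ is concave, $g_n(0)=0$, and

$$L|x-x'|\le g_n(x)-g_n(x')\le U|x-x'|\qquad\text{for all }x'\le x\text{ in }\mathcal Y_n .$$

This follows from the assumption in [1] that $g_n$ is concave, vanishes at $0$, and has partial derivatives in $[L,U]$.

A value function is *aggregate* if it is a non-decreasing function of $|y|$. It is *separable* if it has the form $\sum_m g_{nm}(y_m)$. The case $M=1$ is *generalized one-way trading* (GOT).

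## 3 Algorithms & Results

### 3.1 The Online Threshold-Based Algorithm

A *threshold* is a family of continuous non-decreasing functions $\phi_m:[0,C_m]\to[0,U]$ with $\phi_m(C_m)=U$. Write $w_{nm}=\sum_{i\le n}y_{im}$ for the utilization after item $n$, with $w_{0m}=0$. The algorithm $\mathsf{OTA}_\phi$ chooses $y_n$ to maximize

$$g_n(y)-c_n(y),\qquad c_n(y):=\sum_m\int_{w_{n-1,m}}^{w_{n-1,m}+y_m}\phi_m(u)\,du,$$

over all $y\in\mathcal Y_n$ that fit in the remaining capacities.

The thresholds of [1] have *two segments*: $\phi_m=L$ on $[0,\beta_m]$, and $\phi_m$ is strictly increasing on $[\beta_m,C_m]$. For such thresholds we allow any choice of maximizers that obeys the following rule.

> **(T)** If $w_{nk}<\beta_k$ and $y_{nk}<Y_{nk}$ for some $k$, then $|y_n|=D_n$.

Any maximizer of largest total size obeys (T). Otherwise we could add a small $\varepsilon$ to $y_{nk}$, gaining at least $L\varepsilon$ at cost $L\varepsilon$.

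Some such convention is necessary, since rejecting a lone item of unit value $L$ is also a maximizer. It is used tacitly in [1], where items are taken to be accepted in full on the flat segment.

### 3.2 Key Idea: Discounting the Prices on the Flat Segment

Let $p_{nm}:=\phi_m(w_{nm})$ be the price of knapsack $m$ just after item $n$. The first lemma says that $y_n$ is a best response to these prices.

**Lemma 3.1.** *For any threshold, every item $n$ and every $z\in\mathcal Y_n$,*

$$g_n(z)-g_n(y_n)\le p_n\cdot(z-y_n).$$

*In particular, $z=0$ gives $p_n\cdot y_n\le g_n(y_n)$.*

Summing this inequality over the items and bounding the offline loads by the capacities is not enough. Even an empty knapsack has price $L$, so it would contribute $LC_m$ to the bound on $\mathsf{OPT}$. The second lemma removes this term.

Fix a two-segment threshold and a parameter $\tau\in\{0,L\}$. Define

$$\rho_m(w):=\begin{cases}0,&w\le\beta_m,\\ \phi_m(w)-\tau,&w>\beta_m,\end{cases}\qquad r_{nm}:=\rho_m(w_{nm}),\qquad q_{nm}:=\begin{cases}0,&w_{nm}<\beta_m,\\ p_{nm},&w_{nm}\ge\beta_m.\end{cases}$$

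Then $\rho_m$ is non-decreasing and $0\le r_n\le q_n\le p_n$.

**Lemma 3.2.** *Suppose that $\tau=L$, or that $\tau=0$ and $g_n$ is aggregate. Then for every $z\in\mathcal Y_n$,*

$$g_n(z)-g_n(y_n)\le q_n\cdot z-r_n\cdot y_n .$$

Thus a knapsack on its flat segment can be given to the offline solution for free, provided that the online term is priced at $r_n$ instead of $p_n$.

### 3.3 Summary of Results

We begin with the one-knapsack results, which are [1, Theorems 3.5 and 3.6].

**Theorem 3.3.** *For GOT, let $\alpha=1+\ln\theta$ and $\beta=C/\alpha$. If $\phi=L$ on $[0,\beta]$ and $\phi(w)=Le^{\alpha w/C-1}$ on $[\beta,C]$, then $\mathsf{OTA}_\phi$ is $\alpha$-competitive.*

**Theorem 3.4.** *For any $M\ge1$, no online algorithm has competitive ratio below $1+\ln\theta$, even for linear aggregate values.*

The main theorem covers both classes of value functions.

**Theorem 3.5.** *Let $\tau\in\{0,L\}$, and let $\alpha\ge2$ solve*

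$$\alpha-1-\frac1{\alpha-1}=\ln\frac{\alpha U-\tau}{\alpha L-\tau}.\tag{1}$$

*Put $\beta_m=C_m/(\alpha-1)$ and*

$$\phi_m(w)=\begin{cases}L,&0\le w\le\beta_m,\\[2pt] \dfrac\tau\alpha+\Big(L-\dfrac\tau\alpha\Big)e^{\alpha(w-\beta_m)/C_m},&\beta_m\le w\le C_m.\end{cases}\tag{2}$$

*(a) If $\tau=0$, then $\mathsf{OTA}_\phi$ is $\alpha$-competitive for aggregate value functions.*

*(b) If $\tau=L$, then $\mathsf{OTA}_\phi$ is $\alpha$-competitive for all value functions satisfying Assumption 2.1, including the separable ones.*

The root $\alpha\ge2$ exists and is unique. Indeed, the left side of (1) increases from $0$ to $\infty$, while the right side is non-negative and non-increasing. The left side also equals $\alpha(C_m-\beta_m)/C_m$. Hence $\phi_m(C_m)=U$, and (2) is a two-segment threshold. When $\theta=1$, we have $\alpha=2$ and $\phi_m\equiv L$.

These are exactly the thresholds and ratios of [1, Theorems 3.7 and 3.8]. On $[\beta_m,C_m]$ they read as follows.

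| | Right side of (1) | $\phi_m(w)$ |
|---|---|---|
| $\tau=0$ | $\ln\theta$ | $Le^{\alpha w/C_m-\alpha/(\alpha-1)}$ |
| $\tau=L$ | $\ln\dfrac{\alpha\theta-1}{\alpha-1}$ | $\dfrac{U-L}{e^{\alpha}-e^{\alpha/(\alpha-1)}}\,e^{\alpha w/C_m}+\dfrac L\alpha$ |

The coefficient in the last entry, for $\theta>1$, is determined by $\phi_m(C_m)-\phi_m(\beta_m)=U-L$.

Both ratios are at most $2+\ln\theta$ (Appendix A.1). By Theorem 3.4, they are therefore within an additive one of optimal.

## 4 Optimal Algorithms for Generalized One-Way Trading

This section proves Lemma 3.1 for general $M$ and then treats one knapsack. We will repeatedly use the upper Riemann sum: for any non-decreasing function $f$,

$$\int_0^{w_{Nm}}f(u)\,du\le\sum_n f(w_{nm})\,y_{nm}.\tag{3}$$

### 4.1 Proof of Lemma 3.1: The Best Response

Drop the index $n$, so that $y$ is the online choice. Extend each $\phi_m$ by the constant $U$ beyond $C_m$. Then $c$ is continuously differentiable, and $\nabla c(y)=p$.

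With this extension, $y$ maximizes $g-c$ over all of $\mathcal Y$. Indeed, truncating any $x\in\mathcal Y$ at the remaining capacities keeps it in $\mathcal Y$, saves exactly $U$ per unit removed, and loses at most $U$ per unit.

For $t\in(0,1]$, concavity and this maximality give

$$t\,\big(g(z)-g(y)\big)\le g\big(y+t(z-y)\big)-g(y)\le c\big(y+t(z-y)\big)-c(y).$$

Divide by $t$ and let $t\downarrow0$. ∎

### 4.2 Proof of Theorem 3.3: One Knapsack

Drop the knapsack index. If $w_N<\beta$, then by (T) every item is accepted to the largest possible extent, and $\mathsf{ALG}=\mathsf{OPT}$.

Otherwise, note that $C\phi(w)=\alpha\int_0^w\phi$ on $[\beta,C]$, because the two sides agree at $\beta$ and have the same derivative. By (3),

$$\sum_n p_nz_n\le C\phi(w_N)\le\alpha\sum_n p_ny_n .$$

Lemma 3.1 now gives $\mathsf{OPT}-\mathsf{ALG}\le(\alpha-1)\sum_np_ny_n\le(\alpha-1)\mathsf{ALG}$. ∎

### 4.3 Proof of Theorem 3.4: The Lower Bound

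We use the standard rising-price instance with a random stopping point (cf. [2, 3]). Let $s=\theta^{1/K}$. For $i=0,\dots,K$, item $i$ has size $C_1$ and unit value $Ls^i$, and it may use only knapsack 1. Stop after item $I$, where $\Pr[I\ge i]=s^{-i}$.

Let $x_i$ be the expected amount of item $i$ that a given algorithm accepts if this item arrives. Then $\sum_i x_i\le C_1$, so

$$\mathbb E[\mathsf{ALG}]=\sum_i s^{-i}Ls^ix_i\le LC_1,\qquad \mathbb E[\mathsf{OPT}]=LC_1\,\mathbb E[s^I]=LC_1\big(1+K(1-s^{-1})\big).$$

As $K\to\infty$, the last factor tends to $1+\ln\theta$. ∎

## 5 Competitive Analysis for FOMKP

**Proof of Lemma 3.2: Discounting the Prices.** Drop the index $n$. Call knapsack $k$ *flat* if its utilization after this item is below $\beta_k$.

*Case I: $z_k\le y_k$ for every flat $k$.* The flat knapsacks contribute non-positive terms to the right side of Lemma 3.1. Deleting these terms gives

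$$g(z)-g(y)\le q\cdot(z-y)\le q\cdot z-r\cdot y .$$

*Case II: $y_k<z_k$ for some flat $k$.* Then $y_k<Y_k$, so (T) gives $|y|=D\ge|z|$.

If $\tau=L$, then $p_m=r_m+L$ for every $m$. By Lemma 3.1,

$$g(z)-g(y)\le r\cdot(z-y)+L\big(|z|-|y|\big)\le q\cdot z-r\cdot y .$$

If $\tau=0$ and $g$ is aggregate, then $g(z)\le g(y)$, so it suffices to show that $r\cdot y=0$. Suppose that $r_m y_m>0$ for some $m$. Then $p_m>L=p_k$. Moving a small amount of the item from $m$ to $k$ is feasible, preserves its value, and lowers its cost. This contradicts the choice of $y$. ∎

**Proof of Theorem 3.5: Aggregate and General Values.** The threshold (2) satisfies

$$C_m\phi_m(w)=\int_0^w\big[(\alpha-1)\phi_m(u)+\rho_m(u)\big]\,du\qquad(\beta_m\le w\le C_m).\tag{4}$$

Indeed, both sides equal $C_mL$ at $w=\beta_m$, and both have derivative $\alpha\phi_m(w)-\tau$ beyond that point.

It follows that for every knapsack $m$,

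$$\sum_n q_{nm}z_{nm}\le\sum_n\big[(\alpha-1)p_{nm}+r_{nm}\big]\,y_{nm}.\tag{5}$$

If $w_{Nm}<\beta_m$, the left side of (5) is zero. Otherwise it is at most $C_m\phi_m(w_{Nm})$, and (5) follows from (4) and (3).

Now apply Lemma 3.2, then (5), and then Lemma 3.1 with $z=0$:

$$\mathsf{OPT}-\mathsf{ALG}\ \le\ \sum_n\big(q_n\cdot z_n-r_n\cdot y_n\big)\ \le\ (\alpha-1)\sum_n p_n\cdot y_n\ \le\ (\alpha-1)\,\mathsf{ALG}.\qquad∎$$

## 6 Concluding Remarks

The two guarantees of [1] differ only in the price that Lemma 3.2 gives up on the increasing segment. Aggregate values give up nothing, and general values give up $L$ per unit. With this discount fixed, (4) is a linear differential equation whose solution is (2), and the condition $\phi_m(C_m)=U$ is (1). The argument thus also explains where the thresholds come from, without Gronwall's inequality.

We have not revisited the two variants of one-way trading in [1, Section 4.3], which use different objectives or assumptions.

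## References

[1] B. Sun, A. Zeynali, T. Li, M. Hajiesmaili, A. Wierman and D. H. K. Tsang. Competitive algorithms for the online multiple knapsack problem with application to electric vehicle charging. *Proc. ACM Meas. Anal. Comput. Syst.* 4(3), 2020. Numbering follows arXiv:2010.00412.

[2] R. El-Yaniv, A. Fiat, R. M. Karp and G. Turpin. Optimal search and one-way trading online algorithms. *Algorithmica* 30, 2001.

[3] Y. Zhou, D. Chakrabarty and R. Lukose. Budget constrained bidding in keyword auctions and online knapsack problems. *WINE*, 2008.

[4] W. Ma and D. Simchi-Levi. Algorithms for online matching, assortment, and pricing with tight weight-dependent competitive ratios. *Operations Research* 68, 2020. arXiv:1905.04770.

[5] Q. Lin, Y. Mo, J. Su and M. Chen. Competitive online optimization with multiple inventories: a divide-and-conquer approach. arXiv:2202.02975, 2022.

[6] N. Buchbinder and J. Naor. The design of competitive online algorithms via a primal-dual approach. *Found. Trends Theor. Comput. Sci.* 3, 2009.

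[7] M. Feldman, N. Gravin and B. Lucier. Combinatorial auctions via posted prices. *SODA*, 2015.

[8] N. R. Devanur and K. Jain. Online matching with concave returns. *STOC*, 2012.

[9] R. Eghbali and M. Fazel. Worst case competitive analysis of online algorithms for conic optimization. arXiv:1611.00507, 2016.

[10] R. Niazadeh and R. Udwani. Modern primal-dual frameworks for prior-free online resource allocation. arXiv:2606.15501, 2026.

## A Supplementary Proofs

The proof of Theorem 3.5 does not use this appendix.

### A.1 The Additive Gap

Put $a=\alpha-1$. For either value of $\tau$, the right side of (1) is at most

$$\ln\theta+\ln\Big(1+\frac{1-1/\theta}{a}\Big)\le\ln\theta+\frac{\ln\theta}{a}.$$

Hence $a\le\ln\theta+(1+\ln\theta)/a$. This fails when $a>1+\ln\theta$, so $\alpha\le2+\ln\theta$. ∎

### A.2 Tightness of Theorem 3.5

We show that the ratio is exactly $\alpha$ in the worst case over setups, instances and choices obeying (T). Take two knapsacks of capacity $C$, with common $\phi$, $\rho$ and $\beta$.

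For $i=1,\dots,K$, item $i$ has size $C/K$ and unit value $\phi(iC/K)$ in knapsack 1. If $\tau=L$ or $iC/K\le\beta$, it may also use knapsack 2, at unit value $L$. A last item has size $C$ and unit value $U$, and it may use only knapsack 1. These values are separable, and they are aggregate when $\tau=0$.

Placing each of the first $K$ items wholly in knapsack 1 is a maximizer and obeys (T). The last item is then rejected, so $\mathsf{ALG}\to\int_0^C\phi$ as $K\to\infty$.

Offline, put the last item in knapsack 1 and all eligible items in knapsack 2. By (4) at $w=C$, the value tends to

$$UC+L\beta+\tau(C-\beta)=C\phi(C)+\int_0^C(\phi-\rho)=\alpha\int_0^C\phi.\qquad∎$$

### A.3 The Threshold of Ma and Simchi-Levi

If one is free to change the threshold, Lemma 3.1 alone suffices. The following is the guarantee of [4] and [5, Proposition 1], extended to all values satisfying Assumption 2.1.

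**Proposition A.1.** *Let $\chi\in(0,1]$ solve $1-\chi=(1-e^{-\chi})\ln\theta$, and put $\gamma=1/(1-e^{-\chi})$. Let*

$$\phi_m(w)=\begin{cases}(\gamma-1)L\,(e^{w/C_m}-1),&0\le w\le\chi C_m,\\ Le^{\gamma(w/C_m-\chi)},&\chi C_m\le w\le C_m.\end{cases}$$

*Then $\mathsf{OTA}_\phi$ is $\gamma$-competitive, for any choice of maximizers.*

*Proof.* The function $\phi_m$ is continuous, with $\phi_m(0)=0$, $\phi_m(\chi C_m)=L$ and $\phi_m(C_m)=U$. It satisfies

$$C_m\phi_m'=\phi_m+(\gamma-1)\max\{L,\phi_m\}.$$

Integrating and using (3) gives

$$\sum_n p_{nm}z_{nm}\le C_m\phi_m(w_{Nm})\le\sum_n\big[p_{nm}+(\gamma-1)\max\{L,p_{nm}\}\big]y_{nm}.$$

Lemma 3.1 therefore yields $\mathsf{OPT}-\mathsf{ALG}\le(\gamma-1)\sum_{n,m}\max\{L,p_{nm}\}\,y_{nm}$.

Finally, let $x$ be $y_n$ with the coordinates of price above $L$ set to zero. Lemma 3.1 and Assumption 2.1 give

$$g_n(y_n)\ge g_n(x)+p_n\cdot(y_n-x)\ge L|x|+p_n\cdot(y_n-x)=\sum_m\max\{L,p_{nm}\}\,y_{nm}.$$

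Thus $\mathsf{OPT}-\mathsf{ALG}\le(\gamma-1)\mathsf{ALG}$. ∎
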